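\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathbb{H}^d}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pN}{p_{\mathrm{Neu}}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{frontmatter}
\title{Critical exponent and lifespan estimates for the wave equation in a half-space with a nonlinear Neumann boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the wave equation in $\R^n_+$, $n\geqslant2$, with the boundary condition $\partial_\nu u=|u|^p$. We show that the critical exponent is the positive root of $(n-1)p(p-1)=2$, which equals $2$ in the plane and the golden ratio in three dimensions. Up to and including this exponent, no nontrivial compactly supported energy solution is global, whatever the size and the sign of the data. Above it, small smooth data yield global solutions, provided that $(n-3)p\leqslant n-1$. Under a sign condition on the data we also obtain matching upper and lower bounds for the lifespan in all dimensions, the critical case included. The blow-up is proved by a slicing iteration for weighted integrals of the boundary trace. The existence results rest on weak-type estimates for the Neumann-to-Dirichlet operator on hyperboloids.
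\end{abstract}

\begin{keyword}
Wave equation; Nonlinear boundary condition; Critical exponent; Blow-up; Global existence; Lifespan.
\MSC[2020] Primary 35L20 \sep 35B33; Secondary 35B44 \sep 35L05
\end{keyword}
\end{frontmatter}

\section{Introduction}

This paper deals with the wave equation in a half-space with a source of power type on the boundary, that is,
\begin{align}\label{P}
\begin{cases}
u_{tt}-\Delta u=0, & x\in\R^n_+,\ t>0,\\
-\partial_z u(t,y,0)=|u(t,y,0)|^p, & y\in\R^{n-1},\ t>0,\\
(u,u_t)(0,x)=(\e u_0,\e u_1)(x), & x\in\R^n_+,
\end{cases}
\end{align}
where $\R^n_+=\{x=(y,z):y\in\R^{n-1},\,z>0\}$, $n\geqslant2$, $p>1$ and $\e>0$. Our aim is to find the exponent which separates blow-up from global existence of small solutions, and to determine how the lifespan depends on $\e$.

We first review the models closest to \eqref{P}. For the Cauchy problem
\begin{align}\label{interior}
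u_{tt}-\Delta u=|u|^p,\qquad x\in\R^n,\ t>0,
\end{align}
John \cite{John} found the threshold $1+\sqrt2$ when $n=3$, and showed that below it every nontrivial compactly supported solution blows up. Strauss \cite{Strauss} predicted that in dimension $n$ the threshold is the positive root of $(n-1)p^2-(n+1)p-2=0$. The blow-up part of this conjecture is due to \cite{Kato,Glassey,Sideris,Schaeffer,YZ,Zhou}, and the existence part to \cite{Glassey,LS,GLS,Tataru}. For the lifespan in the critical case see \cite{LS,TW}.

When the source acts on the boundary of $\R^n_+$, the critical exponent is known for equations with a maximum principle. It is $1+\frac1n$ for the heat equation \cite{DFL,GL}, and $\frac n{n-1}$ for the Laplace equation with a dynamical boundary condition \cite{AF}. Well-posedness for the Schr\"odinger equation with a nonlinear Neumann condition was recently studied in \cite{GS}.

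For the wave equation, boundary sources have mostly been treated by energy and potential well methods in bounded domains, see for instance \cite{LevSmi,Vit}. The closest result to ours is that of Ackleh--Deng \cite{AD}, who gave criteria for existence and nonexistence of global solutions on the half-line. In that case d'Alembert's formula turns the problem into an ordinary differential equation. For $n\geqslant2$ waves also travel along the boundary, and to our knowledge the critical exponent has not been determined in any such dimension. We shall prove that it is the positive root of
\begin{align*}
\gamma=\gamma(n,p)\doteq 2-(n-1)p(p-1),\qquad\mbox{namely}\qquad \pN(n)\doteq\frac12\left(1+\sqrt{\frac{n+7}{n-1}}\right).
\end{align*}

Our methods are the following. The trace of $u$ solves an integral equation whose kernel is the Riesz distribution \cite{Riesz} of order $\frac12$; the link between fractional powers of the wave operator and Dirichlet-to-Neumann maps is developed in \cite{EGV}. This kernel is not a positive measure for $n\geqslant4$, but it acts positively on the exponential weights of Yordanov--Zhang \cite{YZ}. In the critical case we superpose these weights as Wakasa--Yordanov \cite{WY} do, using the range of exponents $\mu>-1$ and the way of bounding first order kernels from below in Palmieri--Takamura \cite{PT}. We then apply the slicing method of Agemi--Kurokawa--Takamura \cite{AKT}. For the existence results we work on hyperboloids, following Tataru \cite{Tataru}. As in Lindblad--Sogge \cite{LS}, the sharp lifespan requires a separate estimate of the first iterate. We carry it out in weak Lebesgue spaces, which Kato--Ozawa \cite{KO} used for self-similar solutions of \eqref{interior}.

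We work with the following notion of solution.

\begin{defn}\label{def}
Let $u_0\in H^1(\R^n_+)$ and $u_1\in L^2(\R^n_+)$. A function
$$u\in\mathcal C([0,T),H^1(\R^n_+))\cap\mathcal C^1([0,T),L^2(\R^n_+))$$
with trace $w(t,y)\doteq u(t,y,0)$ in $L^p_{\mathrm{loc}}([0,T)\times\R^{n-1})$ is an energy solution of \eqref{P} on $[0,T)$ if $u(0)=\e u_0$ and
\begin{align}\label{weak}
\int_{\R^n_+}\big(u_t(t)\phi(t)-\e u_1\phi(0)\big)dx+\int_0^t\!\!\int_{\R^n_+}\big(\nabla u\cdot\nabla\phi-u_s\phi_s\big)dx\,ds=\int_0^t\!\!\int_{\R^{n-1}}|w|^p\phi|_{z=0}\,dy\,ds
\end{align}
for all $\phi\in\mathcal C_0^\infty([0,T)\times\overline{\R^n_+})$ and $t\in[0,T)$. The lifespan $T(\e)$ is the supremum of the $T$ for which an energy solution exists.
\end{defn}

Our first result is the counterpart of John's theorem. It requires neither smallness nor a sign condition.

\begin{thm}\label{T1}
Let $n\geqslant2$ and $1<p\leqslant\pN(n)$. Let $u_0\in H^1(\R^n_+)$ and $u_1\in L^2(\R^n_+)$ have bounded support, with $(u_0,u_1)\neq(0,0)$. Then for every $\e>0$ problem \eqref{P} has no energy solution on $[0,\infty)$.
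\end{thm}

The next theorem shows that $\pN(n)$ is the critical exponent.

\begin{thm}\label{T2}
Let $n\geqslant2$, $p>\pN(n)$ and $(n-3)p\leqslant n-1$. For any $u_0,u_1\in\mathcal C_0^\infty(\R^n_+)$ there is $\e_0>0$ such that \eqref{P} has an energy solution on $[0,\infty)$ for all $0<\e\leqslant\e_0$.
\end{thm}

To state the lifespan estimates, let $\Phi(y)$ be the mean value of $e^{\omega\cdot y}$ over $\omega\in\mathbb S^{n-2}$, so that $\Phi(y)=\cosh y$ if $n=2$. We put
\begin{align*}
m\doteq\int_{\R^n_+}u_1\,dx,\qquad A_0(\lambda)\doteq\int_{\R^n_+}(u_1+\lambda u_0)\,\Phi(\lambda y)\,dx,
\end{align*}
and, for $c>0$,
\begin{align*}
T_c(\e)\doteq\begin{cases}
c\,\e^{-2p(p-1)/\gamma} & \mbox{if } p<\pN(n), \mbox{ and } n\geqslant3 \mbox{ or } m=0,\\
\exp\big(c\,\e^{-p(p-1)}\big) & \mbox{if } p=\pN(n),\ n\geqslant3,\\
c\,\e^{-(p-1)/(2-p)} & \mbox{if } p<2,\ n=2,\ m\neq0,\\
\exp\big(c\,\e^{-1/2}\big) & \mbox{if } p=2,\ n=2,\ m\neq0,\\
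\exp\big(c\,\e^{-2/3}\big) & \mbox{if } p=2,\ n=2,\ m=0.
\end{cases}
\end{align*}

\begin{thm}\label{T3}
Let $n\geqslant2$ and $1<p\leqslant\pN(n)$.
\begin{itemize}
\item[\rm(i)] Let the data be as in Theorem \ref{T1}. Assume that $A_0(\lambda)>0$ for some $\lambda>0$ and, if $n=2$, that $m\geqslant0$. Then $T(\e)\leqslant T_C(\e)$ for all small $\e$.
\item[\rm(ii)] If $u_0,u_1\in\mathcal C_0^\infty(\R^n_+)$, then $T(\e)\geqslant T_c(\e)$ for all small $\e$.
\end{itemize}
The positive constants $c,C$ depend only on $n,p,u_0,u_1$.
\end{thm}

\begin{rem}
The sign conditions in (i) hold if $m>0$, and also if the data are nonnegative and not both zero. The proofs of Theorem \ref{T2} and of Theorem \ref{T3} (ii) apply to any nonlinearity $f\in\mathcal C^1(\R)$ with $f(0)=0$ and $|f'(u)|\leqslant C|u|^{p-1}$.
\end{rem}

In Section \ref{S2} we reduce \eqref{P} to the boundary. Sections \ref{S3} and \ref{S4} provide the iteration frame and a first lower bound for the nonlinear term. These are combined in Section \ref{S5}, and the blow-up results are proved in Section \ref{S6}. Section \ref{S7} contains the existence results, and Section \ref{S8} some final remarks.

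\subsection*{Notations}
We put $d\doteq n-1$, $q\doteq p+1$ and $Q_T\doteq(-\infty,T)\times\R^d$. Functions on the boundary are extended by zero to $t<0$, a hat denotes the Fourier transform in $y$, and $r'$ is the conjugate exponent of $r$. We fix $R\geqslant1$ such that the data vanish for $|x|>R$. The symbols $\lesssim$, $\gtrsim$, $\asymp$ have their usual meaning, and the constants $c,C$ never depend on $\e$ or $T$ unless indicated. Note that $\pN(n)\leqslant2$ and $\pN(n)<1+\frac2d$.

\section{Reduction to the boundary}\label{S2}

For $\re\alpha\geqslant\frac n2$ let
\begin{align}\label{riesz}
E_\alpha(t,y)\doteq\frac{2^{1-2\alpha}\,\pi^{-\frac{d-1}2}}{\Gamma(\alpha)\,\Gamma(\alpha-\frac{d-1}2)}\,(t^2-|y|^2)^{\alpha-\frac n2}\qquad\mbox{if } t>|y|,
\end{align}
and $E_\alpha\doteq0$ elsewhere. By \cite{Riesz}, $E_\alpha$ extends to an entire family of distributions on $\R^{1+d}$ supported in $\{t\geqslant|y|\}$, with Fourier--Laplace transform $(\zeta^2+|\xi|^2)^{-\alpha}$ for $\re\zeta>0$. We define $\K F\doteq E_{1/2}*F$. The Laplace transform of the Bessel function $J_0(t|\xi|)$ is $(\zeta^2+|\xi|^2)^{-1/2}$. Hence, if $F$ vanishes for $t<0$,
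\begin{align}\label{J0}
\widehat{\K F}(t,\xi)=\int_0^tJ_0\big((t-s)|\xi|\big)\widehat F(s,\xi)\,ds.
\end{align}
The first lemma follows from Strichartz's interpolation argument \cite{Stri}.

\begin{lem}\label{L21}
Let $0<\theta\leqslant\frac1n$ and $r=\frac2{1-\theta}$, so that $\frac1{r'}-\frac1r=\theta$. For $\beta>0$ and $0<T\leqslant\infty$,
$$\|e^{-\beta t}\K F\|_{L^r(Q_T)}\leqslant C\beta^{n\theta-1}\|e^{-\beta t}F\|_{L^{r'}(Q_T)}.$$
If $\theta=\frac1n$, the estimate holds for $\beta=0$ as well, with constant $C$.
\end{lem}

\begin{proof}
By causality we may take $T=\infty$. Convolution with $e^{-\beta t}E_\alpha$ is the multiplier $((\beta+i\tau)^2+|\xi|^2)^{-\alpha}$, and $|(\beta+i\tau)^2+|\xi|^2|\geqslant\beta^2$. For $\re\alpha=\alpha_0\geqslant0$ its norm on $L^2$ is therefore at most $\beta^{-2\alpha_0}e^{\pi|\alpha|}$. For $\re\alpha=\frac n2$ its norm from $L^1$ to $L^\infty$ is at most $Ce^{C|\alpha|}$ by \eqref{riesz}. We apply Stein's interpolation theorem with
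\begin{align}\label{alpha0}
(1-\theta)\alpha_0+\theta\,\tfrac n2=\tfrac12,
\end{align}
and obtain the factor $\beta^{-2\alpha_0(1-\theta)}=\beta^{n\theta-1}$. For $\theta=\frac1n$ we may let $\beta\to0$.
\end{proof}

Let $u^0$ be the free wave in $\R^n$ whose data are the even extensions in $z$ of $(\e u_0,\e u_1)$, and let $w_0$ be its trace on $\{z=0\}$.

\begin{lem}\label{L22}
Let $r$ be as in Lemma \ref{L21} and $T<\infty$.
\begin{itemize}
\item[\rm(i)] The trace of an energy solution with $|w|^p\in L^{r'}(Q_T)$ satisfies
\begin{align}\label{IE}
w=w_0+\K(|w|^p)\quad\mbox{in } Q_T.
\end{align}
\item[\rm(ii)] A solution of \eqref{IE} with $|w|^p\in W^{1,r'}(Q_T)$ is the trace of an energy solution on $[0,T)$.
\end{itemize}
In both cases $u$ is determined by $w$: the even extension of $u-u^0$ is the forward solution of $\Box U=2|w|^p\otimes\delta_{z=0}$.
\end{lem}

\begin{proof}
Suppose first that $F$ vanishes for $t<0$ and that all its derivatives are in $L^2$. Let $u^F$ be the function with Fourier--Laplace transform $(\zeta^2+|\xi|^2)^{-1/2}e^{-z\sqrt{\zeta^2+|\xi|^2}}$ times that of $F$. It is a smooth solution of the wave equation in $\R^n_+$ with zero data, with $-\partial_zu^F=F$ on the boundary, and with trace $\K F$. Its even extension solves $\Box U=2F\otimes\delta_{z=0}$. The energy identity and Lemma \ref{L21} give, for $t<T$,
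\begin{align}\label{energy}
\tfrac12\|\nabla_{t,x}u^F(t)\|_{L^2}^2=\int_0^t\!\!\int_{\R^d}F\,\K(\partial_sF)\,dy\,ds\leqslant C_T\|F\|_{W^{1,r'}(Q_T)}^2.
\end{align}
Now let $F=|w|^p$, and let $F_\delta$ be its convolution with an approximate identity in $(t,y)$ supported in $\{t>0\}$.

(i) By \eqref{weak}, the even extension of $u-u^0$, continued by zero to $t<0$, solves $\Box U=2F\otimes\delta_{z=0}$. Distributional solutions supported in $\{t\geqslant0\}$ are unique, so the same regularization of $u-u^0$ equals $u^{F_\delta}$. We take traces and let $\delta\to0$, using Lemma \ref{L21}.

(ii) We have $F_\delta\to F$ in $W^{1,r'}(Q_T)$. By \eqref{energy}, $u^{F_\delta}$ converges in $\mathcal C([0,T],H^1)\cap\mathcal C^1([0,T],L^2)$, and the limit $u^F$ has trace $\K F$. Thus $u^0+u^F$ has trace $w$ and satisfies \eqref{weak}.
\end{proof}

\begin{lem}\label{L23}
Let $1<p<1+\frac2d$. Then an energy solution on $[0,T)$ is unique and vanishes for $|x|>t+R$. Its trace belongs to $\mathcal C([0,T),L^q(\R^d))$ and satisfies \eqref{IE}.
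\end{lem}

\begin{proof}
Since $q<2+\frac2d$, the trace operator maps $H^1(\R^n_+)$ into $L^q(\R^d)$. Moreover $\theta=\frac{p-1}{p+1}<\frac1n$ corresponds to $r=q$, so Lemma \ref{L22} (i) applies on every $Q_{T'}$ with $T'<T$. If $w,\widetilde w$ are the traces of two solutions, Lemma \ref{L21} and H\"older's inequality give, with norms in $L^q(Q_{T'})$,
$$\|e^{-\beta t}(w-\widetilde w)\|\leqslant C\beta^{n\theta-1}(\|w\|+\|\widetilde w\|)^{p-1}\|e^{-\beta t}(w-\widetilde w)\|.$$
Taking $\beta$ large we get $w=\widetilde w$. In the set $\Omega=\{|y|>t+R\}$ we have $w=\K(1_\Omega|w|^p)$ by causality, and the same estimate gives $1_\Omega w=0$. The assertions on $u$ follow from the last statement of Lemma \ref{L22}.
\end{proof}

\section{Iteration frame}\label{S3}

In Sections \ref{S3}--\ref{S6} we assume that $1<p\leqslant\pN(n)$ and that $u$ is an energy solution on $[0,T)$. We use the standard facts
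$$1\leqslant\Phi(y)\leqslant e^{|y|},\qquad \Phi(y)\asymp(1+|y|)^{-\frac{d-1}2}e^{|y|},\qquad I_0(v)\asymp(1+v)^{-\frac12}e^v,\qquad 0\leqslant I_0'(v)\leqslant I_0(v)$$
for $v\geqslant0$, where $I_0$ is the modified Bessel function. Both $I_0(v)$ and $I_0'(v)$ are asymptotic to $e^v/\sqrt{2\pi v}$ as $v\to\infty$. For $\lambda\geqslant0$ we introduce the continuous functionals
\begin{align*}
W(t,\lambda)\doteq\int_{\R^d}w(t,y)\Phi(\lambda y)\,dy,\qquad N(t,\lambda)\doteq\int_{\R^d}|w(t,y)|^p\Phi(\lambda y)\,dy,
\end{align*}
together with $N(t)\doteq N(t,0)$ and $\N(t)\doteq t^{1-d+\frac{dp}2}N(t)$.

\begin{prop}
For $2R\leqslant t<T$ and $\lambda\geqslant0$,
\begin{align}\label{fund}
W(t,\lambda)=\e W_0(t,\lambda)+\int_0^tI_0(\lambda(t-s))\,N(s,\lambda)\,ds,
\end{align}
where $W_0$ depends only on $u_0,u_1$ and satisfies
\begin{align}
&\lim_{t\to\infty}\sqrt{2\pi\lambda t}\,e^{-\lambda t}\,W_0(t,\lambda)=A_0(\lambda)&&\mbox{for }\lambda>0,\label{W0a}\\
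&|W_0(t,\lambda)-mI_0(\lambda t)|\lesssim\lambda I_0(\lambda t)&&\mbox{for }0\leqslant\lambda\leqslant1.\label{W0b}
\end{align}
\end{prop}

\begin{proof}
The function $\widehat{u^0}(t,\xi,z)$ solves the Klein--Gordon equation in $(t,z)$ with mass $|\xi|$. The fundamental solution of this equation is $\frac12J_0(|\xi|\sqrt{t^2-z^2})1_{|z|<t}$. Hence, for $t>R$,
$$\widehat w_0(t,\xi)=\e\int_0^R\big(\widehat u_1(\xi,z)+\widehat u_0(\xi,z)\,\partial_t\big)J_0\big(|\xi|\sqrt{t^2-z^2}\big)\,dz.$$
We insert this formula and \eqref{J0} in \eqref{IE}. All terms are entire in $\xi$ because of the support condition. Putting $\xi=i\lambda\omega$ and averaging over $\omega\in\mathbb S^{d-1}$, we get \eqref{fund} with
$$W_0(t,\lambda)=\int_{\R^n_+}\Phi(\lambda y)\,\big(u_1+u_0\,\partial_t\big)I_0\big(\lambda\sqrt{t^2-z^2}\big)\,dx.$$
On the support of the data $t-\sqrt{t^2-z^2}$ is at most $R$ and tends to zero uniformly, while $\Phi(\lambda y)=1+O(\lambda)$. The properties of $I_0$ listed above now give \eqref{W0a} and \eqref{W0b}.
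\end{proof}

\subsection{Subcritical case}
By \eqref{fund} with $\lambda=0$ and H\"older's inequality on $\{|y|\leqslant t+R\}$, for $t\geqslant2R$ we have
\begin{align}\label{frame1}
W(t,0)=\e m+\int_0^tN(s)\,ds,\qquad N(t)\gtrsim t^{-d(p-1)}|W(t,0)|^p.
\end{align}

\subsection{Critical case}
Let $p=\pN(n)$, that is, $\frac1p=\frac{d(p-1)}2$. We put $\mu\doteq\frac{d-1}2-\frac1p$. Then $\mu>-\frac12$ if $n\geqslant3$, whereas $\mu=-\frac12$ if $n=2$. Accordingly, we set $\kappa\doteq0$ for $n\geqslant3$ and $\kappa\doteq1$ for $n=2$. The functional for the critical case is
$$\mathcal W(t)\doteq t^{\frac12}\int_0^1e^{-\lambda(t+R)}\,W(t,\lambda)\,\lambda^\mu\,d\lambda.$$

\begin{prop}
There is a function $\Theta(t)\asymp(\log t)^\kappa$ such that for $2R\leqslant t<T$
\begin{align}
\mathcal W(t)&\geqslant\e m\,\Theta(t)-C\e+c\int_{2R}^t\Big(\log\frac ts\Big)^\kappa\N(s)\,\frac{ds}s,\label{frame2}\\
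\N(t)&\gtrsim(\log t)^{1-p}\,|\mathcal W(t)|^p.\label{frame3}
\end{align}
\end{prop}

\begin{proof}
We insert \eqref{fund} in the definition of $\mathcal W$. By \eqref{W0b}, the data contribute $\e m\Theta(t)+O(\e)$, where
$$\Theta(t)\doteq t^{\frac12}\int_0^1e^{-\lambda(t+R)}I_0(\lambda t)\lambda^\mu d\lambda\asymp\int_0^1\big(\lambda+\tfrac1t\big)^{-\frac12}\lambda^\mu d\lambda\asymp(\log t)^\kappa.$$
For the nonlinear term we use $N(s,\lambda)\geqslant N(s)$. If $2R\leqslant s\leqslant t$ and $\lambda\leqslant\frac1s$, then $e^{-\lambda(t+R)}I_0(\lambda(t-s))\gtrsim(1+\lambda t)^{-1/2}$. Therefore
$$t^{\frac12}\int_0^1e^{-\lambda(t+R)}I_0(\lambda(t-s))\lambda^\mu d\lambda\gtrsim\int_0^{1/s}\big(\lambda+\tfrac1t\big)^{-\frac12}\lambda^\mu d\lambda\gtrsim s^{-\mu-\frac12}\Big(\log\frac ts\Big)^\kappa.$$
The critical relation gives $s^{-\mu-\frac12}N(s)=s^{-1}\N(s)$, and \eqref{frame2} follows.

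Next, $\mathcal W(t)=t^{1/2}\int w\,\eta\,dy$ with $\eta(t,y)=\int_0^1e^{-\lambda(t+R)}\Phi(\lambda y)\lambda^\mu d\lambda$. We claim that
$$\eta(t,y)\lesssim t^{-\frac{d-1}2}(1+t+R-|y|)^{-\frac1{p'}}\qquad\mbox{for }|y|\leqslant t+R.$$
If $2|y|\leqslant t+R$, the bound $\Phi(\lambda y)\leqslant e^{\lambda|y|}$ gives $\eta\lesssim t^{-\mu-1}$, which is the claim. Otherwise we use $\Phi(\lambda y)\lesssim(\lambda t)^{-\frac{d-1}2}e^{\lambda|y|}$ and integrate $e^{-\lambda(t+R-|y|)}\lambda^{-1/p}$. Consequently, the norm of $\eta$ in $L^{p'}(|y|\leqslant t+R)$ is $\lesssim t^{(d-1)(\frac12-\frac1p)}(\log t)^{1/p'}$. H\"older's inequality yields \eqref{frame3}.
\end{proof}

\section{Lower bounds for the boundary integral of the nonlinearity}\label{S4}

Fix $\lambda>0$; in this section the constants may depend on $\lambda$. The norm of $\Phi(\lambda\,\cdot)$ in $L^{p'}(|y|\leqslant t+R)$ is $\lesssim e^{\lambda t}t^{(d-1)(\frac12-\frac1p)}$. Hence, for $t\geqslant2R$,
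\begin{align}\label{holder}
e^{-\lambda t}|W(t,\lambda)|\lesssim t^{(d-1)(\frac12-\frac1p)}N(t)^{\frac1p}=t^{-\frac12}\N(t)^{\frac1p}.
\end{align}
We also need the quantity
$$A(\lambda,t_0)\doteq\e A_0(\lambda)+\int_0^{t_0}e^{-\lambda s}N(s,\lambda)\,ds.$$

\begin{lem}\label{L41}
\begin{itemize}
\item[\rm(i)] If $A_0(\lambda)>0$, then $\N(t)\geqslant c\e^p$ for $t_1\leqslant t<T$, where $t_1\geqslant2R$ is independent of $\e$.
\item[\rm(ii)] If $T=\infty$ and $A(\lambda,t_0)>0$ for some finite $t_0$, then there are $\delta>0$ and $t_1\geqslant2R$ such that $\N(t)\geqslant\delta$ for $t\geqslant t_1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{fund} and \eqref{W0a}, $W(t,\lambda)\geqslant\e W_0(t,\lambda)\gtrsim\e t^{-1/2}e^{\lambda t}$ for $t\geqslant t_1$. Now use \eqref{holder}.

(ii) We restrict the integral in \eqref{fund} to $[0,t_0]$. The asymptotics of $I_0$ show that $\liminf_{t\to\infty}\sqrt{2\pi\lambda t}\,e^{-\lambda t}W(t,\lambda)\geqslant A(\lambda,t_0)$, and we conclude again by \eqref{holder}.
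\end{proof}

\section{Iteration argument}\label{S5}

The slicing method of \cite{AKT} enters through the next lemma.

\begin{lem}\label{L51}
Let $\kappa\in\{0,1\}$ and $B,K,G_0>0$. If $G\in\mathcal C([B,2B])$ satisfies
$$G(b)\geqslant G_0+K\int_B^b(b-s)^\kappa|G(s)|^p\,ds\qquad\mbox{for }B\leqslant b\leqslant2B,$$
then $KG_0^{p-1}B^{\kappa+1}\leqslant C$, with $C$ depending only on $p$.
\end{lem}

\begin{proof}
Let $\ell_j\doteq2-2^{-j}$ and $g_j\doteq(KB^{\kappa+1})^{\frac1{p-1}}\min_{[\ell_jB,2B]}G$. For $b\geqslant\ell_{j+1}B$ we restrict the integral to $[\ell_jB,b]$, an interval of length at least $2^{-j-1}B$. This gives $g_{j+1}\geqslant2^{-2j-3}g_j^p$, and by induction
$$\log_2g_j\geqslant p^j\Big(\log_2g_0-\sum_{i\geqslant0}(2i+3)p^{-i-1}\Big).$$
The sequence $g_j$ is bounded, so the bracket cannot be positive. Finally, $g_0^{p-1}\geqslant KB^{\kappa+1}G_0^{p-1}$.
\end{proof}

\begin{prop}\label{P52}
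Suppose that $\N\geqslant\delta>0$ on $[t_1,T)$, where $t_1\geqslant2R$. Let $m_\pm\doteq\max\{\pm m,0\}$.
\begin{itemize}
\item[\rm(i)] If $p<\pN(n)$, $B\geqslant2t_1$ and $2B<T$, then
\begin{align}\label{sub}
G_0\doteq c\,\delta B^{\frac{d(2-p)}2}+\e m>0\quad\Longrightarrow\quad G_0^{p-1}B^{1-d(p-1)}\leqslant C.
\end{align}
\item[\rm(ii)] If $p=\pN(n)$, $B\geqslant2\log t_1$ and $e^{2B}<T$, then
\begin{align}\label{crit}
G_0\doteq c\,\delta B^{\kappa+1}+\e(c\,m_+-Cm_-)B^\kappa-C\e>0\quad\Longrightarrow\quad G_0^{p-1}B^{\kappa+2-p}\leqslant C.
\end{align}
\end{itemize}
The constants do not depend on $\delta$, $B$, $\e$.
\end{prop}

\begin{proof}
(i) Integrating $N(t)\geqslant\delta t^{d-1-\frac{dp}2}$ over $[\frac B2,B]$, we obtain $W(B,0)\geqslant G_0$ from \eqref{frame1}. Again by \eqref{frame1}, Lemma \ref{L51} applies to $G=W(\cdot,0)$ with $\kappa=0$ and $K=cB^{-d(p-1)}$.

(ii) Let $G(b)\doteq\mathcal W(e^b)$ for $b\in[B,2B]$. In \eqref{frame2} we use $\N\geqslant\delta$ where $\frac B2\leqslant\log s\leqslant B$, and \eqref{frame3} where $B\leqslant\log s\leqslant b$. Then Lemma \ref{L51} applies with $K=cB^{1-p}$.
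\end{proof}

\section{Conclusion of the proof of the blow-up results}\label{S6}

\subsection{Upper bound for the lifespan: proof of Theorem \ref{T3} (i)}
By Lemma \ref{L41} (i) we can take $\delta=c\e^p$ in Proposition \ref{P52}. In each case below we choose $B$ in terms of a large constant $\Lambda$ and then take $\e$ small. The conclusion of \eqref{sub} or \eqref{crit} then fails, so that $T\leqslant2B$ or $T\leqslant e^{2B}$, respectively.

\emph{Case $p<\pN(n)$, with $n\geqslant3$ or $m=0$.} Let $B=\Lambda\e^{-2p(p-1)/\gamma}$. The quotient $\e^pB^{d(2-p)/2}/\e$ is a multiple of $\e^{(p-1)(2-dp)/\gamma}$, which tends to infinity if $d\geqslant2$. Thus $G_0\gtrsim\e^pB^{d(2-p)/2}$, and \eqref{sub} would give $\Lambda^{\gamma/2}=\e^{p(p-1)}B^{\gamma/2}\leqslant C$.

\emph{Case $p<2$, $n=2$, $m>0$.} Let $B=\Lambda\e^{-(p-1)/(2-p)}$. Since $G_0\geqslant\e m$, we would get $\Lambda^{2-p}\leqslant C$.

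\emph{Case $p=\pN(n)$, $n\geqslant3$.} Let $B=\Lambda\e^{-p(p-1)}$. Then $\e^pB/\e=\Lambda\e^{-(p-1)^2}\to\infty$. So $G_0\gtrsim\e^pB$, and \eqref{crit} would give $\Lambda\leqslant C$.

\emph{Case $p=n=2$.} Here \eqref{crit} reads $G_0B\leqslant C$. If $m>0$, we take $B=\Lambda\e^{-1/2}$; then $G_0\gtrsim\e B$ and $\Lambda^2\leqslant C$. If $m=0$, we take $B=\Lambda\e^{-2/3}$; then $G_0\gtrsim\e^2B^2$ and $\Lambda^3\leqslant C$. \qed

\subsection{Data of arbitrary sign: proof of Theorem \ref{T1}}
We may take $\e=1$. We assume that $T=\infty$ and show that the data vanish.

\emph{Step 1: $N$ is integrable.} Suppose that $A(\lambda,t_0)>0$ for some $\lambda>0$ and $t_0<\infty$. By Lemma \ref{L41} (ii), Proposition \ref{P52} applies for all large $B$. As $B\to\infty$, the term containing $\delta$ dominates in $G_0$. Then \eqref{sub} gives $\delta^{p-1}B^{\gamma/2}\leqslant C$, and \eqref{crit} gives $\delta^{p-1}B^{\kappa p+1}\leqslant C$, which is absurd. So $A(\lambda,t_0)\leqslant0$ for all $\lambda$ and $t_0$. Letting first $\lambda\to0$ and then $t_0\to\infty$, we find $\int_0^\infty N\,dt\leqslant-m$.

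\emph{Step 2: $A(\lambda,\infty)=0$ for all $\lambda>0$.} The function $e^{-\lambda s}N(s,\lambda)\leqslant e^{\lambda R}N(s)$ is integrable, and $B^{-1/2}\int_0^Be^{-\lambda t}I_0(\lambda t)\,dt\to\sqrt{2/(\pi\lambda)}$. By \eqref{fund}, \eqref{W0a}, Fubini's theorem and dominated convergence,
$$\lim_{B\to\infty}B^{-\frac12}\int_{2R}^Be^{-\lambda t}W(t,\lambda)\,dt=\sqrt{\frac2{\pi\lambda}}\;A(\lambda,\infty).$$
Since $p\leqslant2$, \eqref{holder} gives $e^{-\lambda t}|W(t,\lambda)|\lesssim N(t)^{1/p}$. Moreover, for every fixed $B_0$,
$$\limsup_{B\to\infty}B^{-\frac12}\int_0^BN^{\frac1p}dt\leqslant\limsup_{B\to\infty}B^{\frac1{p'}-\frac12}\Big(\int_{B_0}^\infty N\,dt\Big)^{\frac1p}\leqslant\Big(\int_{B_0}^\infty N\,dt\Big)^{\frac1p}.$$
Letting $B_0\to\infty$ we see that the limit above is zero.

\emph{Step 3: $w=0$ for $t\geqslant R$.} Let $d\omega$ be the normalized measure on $\mathbb S^{d-1}$, and let $\nu$ be the image of $|w|^p\,dt\,dy\,d\omega$ under the map $(t,y,\omega)\mapsto t-\omega\cdot y$. It is a finite positive measure on $[-R,\infty)$. Step 2 states that its Laplace transform is $-A_0(\lambda)$. On the other hand, $A_0$ is the Laplace transform of $\nu_1+\nu_0'$, where $\nu_j$ is the image of $u_j\,dx\,d\omega$ under $(x,\omega)\mapsto-\omega\cdot y$. This distribution is supported in $[-R,R]$, and so is $\nu$ by the injectivity of the Laplace transform. If $t>R$, then $t-\omega\cdot y>R$ for at least half of the directions $\omega$. Hence $w=0$ for $t\geqslant R$.

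\emph{Step 4: $u$ and $u_t$ vanish at $t=R$.} For $t\geqslant R$ the function $u$ solves the homogeneous Neumann problem, so its energy is constant, and its trace is zero. Let $\phi=e^{\lambda(\vartheta\cdot x-t)}$ with $\lambda\in\R$ and $\vartheta=(\vartheta',\vartheta_n)\in\mathbb S^{n-1}$. By the support condition we may use $\phi$ in \eqref{weak}. An integration by parts in $x$ produces no boundary term and shows that
$$\Psi(\lambda,\vartheta)\doteq\int_{\R^n_+}(u_t+\lambda u)\,e^{\lambda(\vartheta\cdot x-t)}\,dx$$
is independent of $t\geqslant R$. If $\lambda>0$ and $\vartheta_n<0$, then $\phi\leqslant e^{\lambda(|\vartheta'|(t+R)-t)}$ on the support of $u$. This bound decays exponentially, while the $L^1$ norms of $u$ and $u_t$ grow at most polynomially. So $\Psi$ vanishes on an open subset of the connected manifold $\R\times\mathbb S^{n-1}$, and by analyticity it vanishes everywhere. Combining the equations $\Psi(\lambda,\vartheta)=0$ and $\Psi(-\lambda,-\vartheta)=0$, we find that the Laplace transforms of $u(R,\cdot)$ and $u_t(R,\cdot)$ are zero.

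Now $u(R-t,x)$ is an energy solution on $[0,R)$ with zero data. It vanishes by Lemma \ref{L23}, and therefore $u_0=u_1=0$. \qed

\section{Global existence and lower bounds for the lifespan}\label{S7}

In this section we prove Theorem \ref{T2} and Theorem \ref{T3} (ii). Since $u_0,u_1\in\mathcal C_0^\infty(\R^n_+)$, the function $w_0$ is smooth on $\R^{1+d}$. We put
$$\tilde t\doteq t+R+1,\qquad L\doteq\log\big(2(T+R+1)\big).$$
Free waves in $\R^n$ with data in $\mathcal C_0^\infty$ have derivatives of order $k$ bounded by $C(1+t)^{-\frac d2}(1+|t-|x||)^{-\frac d2-k}$, see \cite[Section 6.2]{Hor}. In particular,
\begin{align}\label{decay}
|w_0|+|\nabla_{t,y}w_0|\lesssim\e\,(\tilde t^2-|y|^2)^{-\frac d2}\qquad\mbox{for }|y|\leqslant\tilde t-1.
\end{align}

\subsection{Successive approximations}
We define $w_{j+1}\doteq w_0+\K(|w_j|^p)$. All these functions are supported in $\{t\geqslant0,\ |y|\leqslant\tilde t-1\}$.

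\begin{lem}\label{L71}
Let $T<\infty$, $a>1$ and $\mathcal M\doteq\sup_j\|w_j\|_{L^a(Q_T)}<\infty$. Assume that $a>n(p-1)$, or that $a=n(p-1)$ and $\mathcal M$ is smaller than a constant depending on $n,p$. Then $w_j$ converges to the trace of an energy solution on $[0,T)$.
\end{lem}

\begin{proof}
Let $\theta=\frac{p-1}a$ and $r=\frac2{1-\theta}$, and let $\|g\|_*\doteq\|e^{-\beta t}g\|_{L^r(Q_T)}$. The operator $\K$ commutes with $\nabla=\nabla_{t,y}$. By Lemma \ref{L21} and H\"older's inequality,
$$\|w_{j+1}\|_*+\|\nabla w_{j+1}\|_*\leqslant\|w_0\|_*+\|\nabla w_0\|_*+\rho\big(\|w_j\|_*+\|\nabla w_j\|_*\big),\qquad\|w_{j+2}-w_{j+1}\|_*\leqslant\rho\|w_{j+1}-w_j\|_*,$$
where $\rho=C\beta^{n\theta-1}\mathcal M^{p-1}$. Under either assumption we can arrange that $\rho\leqslant\frac12$. Then $w_j$ converges in $L^r(Q_T)$ to a solution $w\in W^{1,r}(Q_T)\cap L^a(Q_T)$ of \eqref{IE}. Hence $|w|^p\in W^{1,r'}(Q_T)$, and Lemma \ref{L22} (ii) applies.
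\end{proof}

The iterates do not depend on $T$. So, if the lemma applies for every $T$, the solutions that it provides form a global one. It remains to bound the iterates.

\subsection{Case $n=2$}
Here $E_{1/2}=\pi^{-1}(t^2-y^2)^{-1/2}$ in the forward cone. We use the coordinates $t_\pm=\tilde t\pm y$, which lie in $[1,e^L]$ on the part of the supports contained in $Q_T$. Then
$$\K F(t_+,t_-)=\frac1{2\pi}\int_1^{t_+}\!\!\int_1^{t_-}\frac{F(s_+,s_-)}{\sqrt{(t_+-s_+)(t_--s_-)}}\,ds_-\,ds_+.$$
For $1\leqslant v\leqslant e^L$ and $\chi>0$, splitting the integral at $s=\frac v2$ gives
\begin{align}\label{abel}
\int_1^v(v-s)^{-\frac12}s^{-\chi}\,ds\lesssim v^{-\frac12}\int_1^{2e^L}s^{-\chi}\,ds.
\end{align}
Let $D\doteq\int_1^{2e^L}s^{-p/2}ds$. This quantity is comparable to $e^{(2-p)L/2}$, $L$ or $1$ according as $p<2$, $p=2$ or $p>2$.

By \eqref{decay} and \eqref{abel}, $Y_j\doteq\sup_{Q_T}(t_+t_-)^{1/2}|w_j|$ satisfies $Y_0\leqslant C\e$ and $Y_{j+1}\leqslant C\e+CD^2Y_j^p$. Thus $Y_j\leqslant2C\e$ for all $j$ if $\e^{p-1}D^2\leqslant c$. In this case the iterates are uniformly bounded, and Lemma \ref{L71} applies with $a$ large. This proves Theorem \ref{T2} for $n=2$, and Theorem \ref{T3} (ii) for $n=2$, $m\neq0$.

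If $m=0$, the even extension of $u_1$ is the divergence of a field in $\mathcal C_0^\infty$. Then $u^0$ is a sum of first derivatives of free waves, so
$$|w_0|\lesssim\e\,(t_+t_-)^{-\frac12}\big(t_+^{-1}+t_-^{-1}\big).$$
Since $\frac{3p}2>1$, \eqref{abel} gives $\K(|w_0|^p)\lesssim\e^pD(t_+t_-)^{-1/2}$. Now $Y_j\doteq\sup_{Q_T}(t_+t_-)^{1/2}|w_j-w_0|$ satisfies $Y_0=0$ and $Y_{j+1}\leqslant C\e^pD+CD^2Y_j^p$. It stays bounded if $\e^{p(p-1)}D^{p+1}\leqslant c$. As $\gamma=(2-p)(p+1)$, this condition allows $T=T_c(\e)$ both for $p<2$ and for $p=2$.

\subsection{Case $n\geqslant3$, $p\geqslant1+\frac2d$}
Let $r=\frac{2n}d$, which corresponds to $\theta=\frac1n$, and let $a=n(p-1)$. The conditions $p\geqslant1+\frac2d$ and $(n-3)p\leqslant n-1$ ensure that $W^{1,r}(\R^{1+d})\subset L^a(\R^{1+d})$. By \eqref{decay}, $\|w_0\|_{W^{1,r}}\leqslant C\e$. Lemma \ref{L21} with $\beta=0$ gives
$$\|w_{j+1}\|_{W^{1,r}}\leqslant C\e+C\|w_j\|_{L^a}^{p-1}\|w_j\|_{W^{1,r}}\leqslant C\e+C\|w_j\|_{W^{1,r}}^p.$$
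For small $\e$ we conclude that $\sup_j\|w_j\|_{L^a}\lesssim\e$, and Lemma \ref{L71} applies for every $T$.

\subsection{Estimates on hyperboloids}
From now on $d\geqslant2$ and $\varrho\doteq\frac{d-1}2$. We identify $\Hd$ with the hyperboloid $\{\tilde t^2-|y|^2=1,\ \tilde t>0\}$ and write $(\tilde t,y)=e^\tau X$ with $X\in\Hd$. A function $F$ on the cone $\{\tilde t>|y|\}$ is viewed as a family $F(\tau)$ of functions on $\Hd$, and $\|\cdot\|_r$ is the norm of $L^r(\Hd)$.

Let $\mathcal D\doteq(-\Delta_{\Hd}-\varrho^2)^{1/2}$. The spherical transform is the composition of the Abel and Fourier transforms \cite[Chapter IV]{Hel}. This means that the operator with a bounded, properly supported kernel $g(\cosh\dist(X,X'))$ equals
$$\int_\R\Big(\int_{\R^{d-1}}g\big(\cosh v+\tfrac12|\xi|^2\big)\,d\xi\Big)\cos(v\mathcal D)\,dv.$$
For $h>0$ and $\re\alpha>0$ we define
$$M_\alpha(h)\doteq\int_{-h}^h(\cosh h-\cosh v)^{\alpha-1}\cos(v\mathcal D)\,dv.$$
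Evaluating a Beta integral, we see that for $\re\alpha\geqslant\frac n2$ the kernel of $M_\alpha(h)$ is
\begin{align}\label{kernel}
(2\pi)^{-\varrho}\,\frac{\Gamma(\alpha)}{\Gamma(\alpha-\varrho)}\,\big(\cosh h-\cosh\dist(X,X')\big)_+^{\alpha-\frac n2}.
\end{align}

The squared Minkowski length of $e^\tau X-e^\sigma X'$ is $2e^{\tau+\sigma}(\cosh(\tau-\sigma)-\cosh\dist(X,X'))$, and the volume element is $e^{n\sigma}d\sigma\,dX'$. So \eqref{riesz} and \eqref{kernel} give, for smooth $F$ with compact support in the open cone,
\begin{align}\label{hyp}
(E_\alpha*F)(\tau)=\frac{2^{-\alpha}}{\Gamma(\alpha)^2}\int_{-\infty}^\tau e^{(\alpha-\frac n2)\tau+(\alpha+\frac n2)\sigma}M_\alpha(\tau-\sigma)F(\sigma)\,d\sigma.
\end{align}
This holds at first for $\re\alpha\geqslant\frac n2$. The norm of $M_\alpha(h)$ on $L^2$ is $O(h^{2\re\alpha-1})$ as $h\to0$, so both sides are analytic in $\re\alpha>0$. Hence \eqref{hyp} holds for $\alpha=\frac12$.

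The proof of the next lemma contains a special case of Ionescu's endpoint Kunze--Stein inequality \cite{Ion}. We verify it by a counting argument similar to the one for trees in \cite{NT}.

\begin{lem}\label{L72}
For $2<r<\infty$, the operator with kernel $1_{\dist(X,X')\leqslant h}$ maps $L^{r'}$ to $L^r$ with norm $\lesssim e^{2\varrho h/r}$.
\end{lem}

\begin{proof}
In the upper half-space model, points are $(\xi,e^v)$ with $\xi\in\R^{d-1}$ and $v\in\R$, and the measure is $e^{-2\varrho v}d\xi\,dv$. If two points are at distance at most $h$, then $|\xi-\xi'|^2\leqslant2e^{v+v'+h}$. For $b\in\R$, the points within distance $h$ of $(\xi,e^v)$ which satisfy $v-v'\leqslant b$ therefore have measure
$$\lesssim\int_{v-b}^\infty e^{\varrho(v+v'+h)}e^{-2\varrho v'}dv'\lesssim e^{\varrho(h+b)}.$$
Let $\Omega,\Omega'\subset\Hd$ be measurable. We split the pairs in $\Omega\times\Omega'$ at distance at most $h$ according as $v-v'\leqslant b$ or $v'-v<-b$. Their measure is $\lesssim e^{\varrho h}(e^{\varrho b}|\Omega|+e^{-\varrho b}|\Omega'|)$, which is $2e^{\varrho h}(|\Omega||\Omega'|)^{1/2}$ for the best $b$. Thus the operator is of restricted weak type $(2,2)$ with constant $Ce^{\varrho h}$. It also maps $L^1$ to $L^\infty$ with norm one, and the Marcinkiewicz theorem \cite[Section 5.3]{BL} completes the proof.
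\end{proof}

A direct interpolation for $M_\alpha(h)$ loses a power of $h$, as in the dispersive estimate of \cite{Tataru}. That loss would spoil the critical lifespan. We avoid it by subtracting a smoother member of the same family.

\begin{prop}\label{P73}
Let $2<r<2+\frac2d$ and $k(h)\doteq1+h^{-d/n}$. Then, for $h>0$,
$$\|M_{1/2}(h)f\|_r\lesssim k(h)\,e^{-(\frac d2-\frac{d-1}r)h}\,\|f\|_{r'}.$$
\end{prop}

\begin{proof}
Let $S_\alpha\doteq(\cosh h)^{1-\alpha}M_\alpha(h)$. With $\psi\doteq\cosh v/\cosh h$ we have
$$S_\alpha-S_{\alpha+d}=\int_{-h}^h(1-\psi)^{\alpha-1}\big(1-(1-\psi)^d\big)\cos(v\mathcal D)\,dv.$$
Put $\theta=1-\frac2r\in(0,\frac1n)$, and let $\alpha_0>0$ be given by \eqref{alpha0}. For $\re\alpha=\alpha_0$ the norm of $S_\alpha-S_{\alpha+d}$ on $L^2$ is at most
$$d\int_{-h}^h\psi\,(1-\psi)^{\alpha_0-1}dv\lesssim\begin{cases}h^{2\alpha_0-1}&\mbox{if }h\leqslant1,\\ 1&\mbox{if }h\geqslant1.\end{cases}$$
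Indeed, $1-\psi\asymp h(h-|v|)$ in the first case, while $1-\psi\asymp\min\{1,h-|v|\}$ and $\psi\lesssim e^{|v|-h}$ in the second. For $\re\alpha=\frac n2$, \eqref{kernel} shows that the kernel of $S_\alpha-S_{\alpha+d}$ is $O(|\alpha|^\varrho e^{-\varrho h})$. Since $(2\alpha_0-1)(1-\theta)=-d\theta$ and $d\theta<\frac dn$, Stein's theorem gives
$$\|S_{1/2}-S_{1/2+d}\|_{L^{r'}\to L^r}\lesssim k(h)\,e^{-\varrho\theta h}.$$
By \eqref{kernel}, the kernel of $S_{1/2+d}$ is bounded by $Ce^{-\varrho h}1_{\dist\leqslant h}$. Lemma \ref{L72} shows that its norm is $\lesssim e^{-\varrho h+2\varrho h/r}=e^{-\varrho\theta h}$. Finally, $M_{1/2}(h)=(\cosh h)^{-1/2}S_{1/2}$ and $\frac12+\varrho\theta=\frac d2-\frac{d-1}r$.
\end{proof}

As $k$ is locally integrable, \eqref{hyp} with $\alpha=\frac12$ extends by density to all $F\in L^{r'}$ with compact support in the open cone, for almost every $\tau$.

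\subsection{Case $n\geqslant3$, $p<1+\frac2d$}
Here $2<q<2+\frac2d$. Let $s$ be the distance of $X$ from the vertex $(1,0)$, so that $\tilde t\pm|y|=e^{\tau\pm s}$. The part of the supports contained in $Q_T$ lies in
\begin{align}\label{region}
0\leqslant\tau\leqslant L,\qquad s\leqslant\min\{\tau,L-\tau\}.
\end{align}
Put $\chi\doteq d-\frac{d-1}q$ and
$$V_0(\tau)\doteq e^{\chi\tau}w_0(\tau),\qquad Z_0\doteq0,\qquad Z_{j+1}(\tau)\doteq e^{\chi\tau}\,\K\big(1_{t<T}|w_j|^p\big)(\tau).$$
By causality $e^{\chi\tau}w_j=V_0+Z_j$ in $Q_T$, and by \eqref{decay} $|V_0|\lesssim\e e^{-2\varrho\tau/q}$. Since $1-(p-1)\chi=\frac\gamma q$, formula \eqref{hyp} becomes
\begin{align}\label{Z}
Z_{j+1}(\tau)=\int_0^\tau e^{\gamma\sigma/q}P(\tau-\sigma)\big(1_{t<T}|V_0+Z_j|^p\big)(\sigma)\,d\sigma,\qquad P(h)\doteq\frac{e^{(\frac d2-\frac{d-1}q)h}}{\sqrt2\,\pi}\,M_{1/2}(h).
\end{align}
Define $r_\pm$ by $\frac1{r_\pm}=\frac1q\pm\epsilon_1$, with $\epsilon_1>0$ so small that $2<r_\pm<2+\frac2d$. Proposition \ref{P73} and real interpolation between $r_+$ and $r_-$ give
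\begin{align}\label{Pb}
\|P(h)\|_{L^{r_\pm'}\to L^{r_\pm}}\lesssim k(h)e^{\pm2\varrho\epsilon_1h},\qquad\|P(h)\|_{L^{q'}\to L^q}+\|P(h)\|_{L^{q',\infty}\to L^{q,\infty}}\lesssim k(h).
\end{align}

\begin{prop}\label{P74}
The quantities $Y_j\doteq\operatorname{ess\,sup}_{0\leqslant\tau\leqslant L}\|Z_j(\tau)\|_{L^{q,\infty}(\Hd)}$ satisfy $Y_{j+1}\leqslant C\e^pD_1+CD_2Y_j^p$, where
$$(D_1,D_2)\doteq\begin{cases}\big(e^{\gamma L/(2q)},\,e^{\gamma L/q}\big)&\mbox{if }\gamma>0,\\(1,L)&\mbox{if }\gamma=0,\\(1,1)&\mbox{if }\gamma<0.\end{cases}$$
\end{prop}

\begin{proof}
By induction $Y_j$ is finite. So the source in \eqref{Z} belongs to $L^{r'_-}$ or to $L^{r'_+}$, whichever has the smaller exponent, and \eqref{Z} is justified. We write this source as $F_1+F_2$, where $F_1$ is its restriction to $\{|Z_j|\leqslant|V_0|\}$. Then $|F_2|\leqslant2^p|Z_j|^p$, while $F_1$ is supported in \eqref{region} and $|F_1(\sigma)|\lesssim\e^pe^{-2\varrho\sigma/q'}$, because $pq'=q$.

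We have $\|F_2(\sigma)\|_{L^{q',\infty}}\lesssim Y_j^p$, and $L^{q,\infty}$ is normable. By \eqref{Pb}, the contribution of $F_2$ is
$$\lesssim Y_j^p\int_0^\tau k(\tau-\sigma)e^{\gamma\sigma/q}\,d\sigma\lesssim D_2Y_j^p.$$

Let $Z(\tau)$ be the contribution of $F_1$. A ball of radius $s$ has volume $\lesssim e^{2\varrho s}$, so \eqref{region} gives $\|F_1(\sigma)\|_{q'}\lesssim\e^pe^{-2\varrho(2\sigma-L)_+/q'}$. Hence
$$\|Z(\tau)\|_q\lesssim\e^p\int_0^\tau k(\tau-\sigma)\,e^{\gamma\sigma/q-2\varrho(2\sigma-L)_+/q'}\,d\sigma.$$
If $\gamma<0$, this is $\lesssim\e^p$. If $\gamma>0$, then $\frac\gamma q<\frac{4\varrho}{q'}$, since $\gamma<2<2(d-1)p$. The exponential then decays on both sides of $\sigma=\frac L2$, and $\|Z(\tau)\|_q\lesssim\e^pe^{\gamma L/(2q)}$.

For $\gamma=0$ we use Bourgain's summation argument \cite{Bou}. By \eqref{region}, $\|F_1(\sigma)\|_{r_\pm'}\lesssim\e^pe^{\mp2\varrho\epsilon_1\sigma}$. Then \eqref{Pb} gives
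$$\|P(\tau-\sigma)F_1(\sigma)\|_{r_\pm}\lesssim\e^p\,k(\tau-\sigma)\,e^{\pm2\varrho\epsilon_1(\tau-2\sigma)}.$$
Given $b\in\R$, we split the integral according as $\tau-2\sigma\leqslant b$ or $\tau-2\sigma>b$. This yields $Z(\tau)=Z_++Z_-$ with $\|Z_\pm\|_{r_\pm}\lesssim\e^pe^{\pm2\varrho\epsilon_1b}$. For $\Lambda>0$ we choose $b$ so that $e^{2\varrho b}=\Lambda^{-q}$. By Chebyshev's inequality,
$$\big|\{|Z(\tau)|>2\Lambda\e^p\}\big|\lesssim\sum_\pm\big(\Lambda^{-1\mp q\epsilon_1}\big)^{r_\pm}=2\Lambda^{-q}.$$
Thus $\|Z(\tau)\|_{L^{q,\infty}}\lesssim\e^p$.
\end{proof}

Since $Y_0=0$, Proposition \ref{P74} gives $Y_j\leqslant2C\e^pD_1$ for all $j$, provided that
\begin{align}\label{small}
\e^{p(p-1)}D_1^{p-1}D_2\leqslant c.
\end{align}
The region \eqref{region} is bounded, so in this case the iterates are bounded in $L^a(Q_T)$ for every $1<a<q$. As $n(p-1)<q$, Lemma \ref{L71} provides an energy solution on $[0,T)$.

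If $\gamma<0$, condition \eqref{small} does not involve $T$, and Theorem \ref{T2} follows. If $\gamma=0$, it reads $\e^{p(p-1)}L\leqslant c$. If $\gamma>0$, it reads $\e^{p(p-1)}e^{\gamma L/2}\leqslant c$. In the last two cases we may take $T=T_c(\e)$ for small $\e$, with a smaller $c$. This completes the proofs of Theorem \ref{T2} and Theorem \ref{T3} (ii). \qed

\section{Final remarks}\label{S8}

\subsection{Comparison with other exponents}
The exponent $\pN(n)$ and the Strauss exponent solve, respectively,
$$\frac{n-1}2+\frac1p=\frac1{p-1}\qquad\mbox{and}\qquad\frac{n-1}2+\frac1p=\frac2{p-1}.$$
The right-hand sides are the scaling exponents of \eqref{P} and \eqref{interior}. In particular, $\pN(n)$ is smaller than the Strauss exponent. On the other hand, the inequalities \eqref{frame1} alone, with $m>0$, give blow-up only for $p\leqslant\frac n{n-1}$, which is the exponent of \cite{AF}. We have $\pN(n)>\frac n{n-1}$ for $n\geqslant3$, and equality for $n=2$. This coincidence accounts for the logarithmic kernel in \eqref{frame2} and for the different lifespans in the plane.

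\subsection{The remaining restrictions}
The condition $(n-3)p\leqslant n-1$ in Theorem \ref{T2} is void for $n\leqslant3$. For $n\geqslant4$ it arises because we differentiate the nonlinearity only once. The admitted range extends beyond the energy-critical power $\frac n{n-2}$, and we make no claim for $p>\frac{n-1}{n-3}$. For data violating the sign conditions of Theorem \ref{T3} (i), Theorem \ref{T1} excludes global solutions, but we do not obtain an upper bound for the lifespan.

\end{document}
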